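\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Littlewood's conjecture over a finite alphabet]{Littlewood's conjecture for power series fails over a finite alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davenport and Lewis proved in 1963 that the power series analogue of Littlewood's conjecture is false over every infinite field $K$. Their construction uses an unbounded supply of coefficients. We show that finitely many coefficients suffice whenever $K$ is not algebraic over a finite field. In characteristic zero they can be taken to be integers. Our examples exist for any number of series and attain the largest possible Littlewood constant. For the remaining fields the question amounts to the finite field case of the conjecture, which stays open. We also show that suitable independent random integers from $[-7,7]$ almost surely give a counterexample over $\mathbb{Q}$. The proof lifts series from a finite residue field at random and combines Weyl differencing with a non-vanishing result for higher derivatives of Hermite--Pad\'e approximants.
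\end{abstract}

\maketitle

{\footnotesize
\noindent{\em Keywords}: Littlewood conjecture, formal Laurent series, perfect systems, block Hankel matrices\\
Math Subject Classification 2020: 11J61, 11J13, 41A21}

\section{On Littlewood's conjecture for power series}\label{intro}

Let $K$ be a field. For $\xi\in K((t^{-1}))$ let $\deg\xi$ be the largest exponent occurring in $\xi$, and let $\{\xi\}$ be the part of $\xi$ with negative exponents. Put $|\xi|=2^{\deg\xi}$ and $\Vert\xi\Vert=|\{\xi\}|$, where $|0|=0$. The Littlewood constant of a tuple $\xi=(\xi_1,\ldots,\xi_r)$ is
\[
\cL(\xi)=\inf_{0\ne Q\in K[t]}|Q|\cdot\Vert Q\xi_1\Vert\cdots\Vert Q\xi_r\Vert .
\]
The choice $Q=1$ shows that $\cL(\xi)\le 2^{-r}$. The analogue of Littlewood's conjecture asserts that $\cL(\xi_1,\xi_2)=0$ for every pair of series.

Davenport and Lewis~\cite{dl} disproved this for every infinite field $K$. They choose the coefficients successively, and the number of values to be avoided grows from step to step. In characteristic zero Baker~\cite{baker} gave the explicit counterexample $(e^{1/t},e^{2/t})$, and further ones come from the perfect systems of Mahler~\cite{mahler}. Over finite fields the conjecture is open, see~\cite{ab} and the recent account in~\cite[\S 1.1]{hofer}.

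To our knowledge, every counterexample found so far has infinitely many distinct coefficients. This leaves the following question between the settled case and the open one.

\begin{problem}\label{P}
For which fields $K$ is there a pair with $\cL(\xi_1,\xi_2)>0$ whose coefficients lie in a finite subset of $K$? In particular, is there such a pair over $\mathbb{Q}$ with bounded integer coefficients?
\end{problem}

The number $\cL(\xi)$ is determined by the ranks of certain matrices formed from the coefficients. It is therefore unchanged by an extension of $K$, and it cannot decrease when series over $\mathbb{F}_p$ are lifted to $\mathbb{Z}$. So a negative answer to the second question would prove Littlewood's conjecture over every $\mathbb{F}_p$.

For the $t$-adic Littlewood conjecture of de Mathan and Teuli\'e~\cite{mt}, which concerns a single series, the corresponding question has been answered. Adiceam, Nesharim and Lunnon~\cite{anl} found a counterexample over $\mathbb{F}_3$, and hence one with bounded integer coefficients. Lai and Sprang~\cite{ls} treated all odd characteristics. The preprint~\cite{eight} attains the optimal $t$-adic constant over $\mathbb{Q}$ with an alphabet of eight integers. For two series, no counterexample over a finite field is available for lifting. Nevertheless we prove the following.

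\begin{theorem}\label{T1}
Let $K$ be a field that is not algebraic over a finite field, and let $r\ge2$. Then there are a finite set $\mathcal{A}\subseteq K$ and series $\xi_1,\ldots,\xi_r\in t^{-1}K[[t^{-1}]]$ with all coefficients in $\mathcal{A}$ such that
\[
|Q|\cdot\Vert Q\xi_1\Vert\cdots\Vert Q\xi_r\Vert\ge 2^{-r}\qquad\text{for all } 0\neq Q\in K[t].
\]
If $K$ has characteristic zero, one can take $\mathcal{A}\subseteq\mathbb{Z}$.
\end{theorem}

\begin{remark}
The constant $2^{-r}$ is best possible. If $K$ is algebraic over a finite field, then any finite subset of $K$ lies in a finite subfield. For such $K$, Problem~\ref{P} has a positive answer if and only if Littlewood's conjecture fails over some finite subfield of $K$. Thus Theorem~\ref{T1} settles Problem~\ref{P} in every case where it differs from the finite field conjecture. We do not decide that conjecture.
\end{remark}

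As in~\cite{dl} we work with block Hankel matrices. Write $\res$ for the coefficient of $t^{-1}$. For $\bn=(n_1,\ldots,n_r)\in\mathbb{Z}_{\ge0}^r$ with $|\bn|=n_1+\cdots+n_r$, and for an integer $e\ge0$, let
\[
H_{\bn,e}(\xi)=\bigl(\res(t^{l+j}\xi_i)\bigr),
\]
with rows indexed by $0\le l<|\bn|+e$ and columns by the pairs $(i,j)$ with $0\le j<n_i$. We identify a vector indexed by the rows with a polynomial $w$ of degree less than $|\bn|+e$. We identify a vector indexed by the columns with a tuple $v=(v_1,\ldots,v_r)$ of polynomials with $\deg v_i<n_i$. Then
\begin{equation}\label{eq:form}
w^{T}H_{\bn,e}(\xi)\,v=\res\Bigl(\sum_{i=1}^r wv_i\xi_i\Bigr).
\end{equation}
The following criterion is standard.

\begin{proposition}\label{crit}
If $H_{\bn,e}(\xi)$ has linearly independent columns for every $\bn$, then $\cL(\xi)\ge2^{-r(e+1)}$.
\end{proposition}

\begin{proof}
Let $Q\ne0$, and let $\nu_i\ge0$ be any integers with $\Vert Q\xi_i\Vert\le2^{-\nu_i-1}$. Put $n_i=\max\{\nu_i-e,0\}$. If $\deg Q<|\bn|$, then $Q,tQ,\ldots,t^eQ$ are $e+1$ independent relations among the $|\bn|+e$ rows of a matrix of rank $|\bn|$. This is impossible, so $\deg Q\ge|\bn|\ge\nu_1+\cdots+\nu_r-re$. The claim follows.
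\end{proof}

For Theorem~\ref{T1} we make all the square matrices $H_{\bn,0}(\xi)$ invertible. In the language of Hermite--Pad\'e approximation, our series form a perfect system.

The proof is probabilistic. Take $K=\mathbb{Q}$ and a fixed prime $p$. Reduction modulo $p$ is not enough, because a random Hankel determinant is divisible by $p$ with probability about $1/p$ regardless of its size. We therefore study a matrix of size $n$ modulo $p^{J+1}$ with $J\asymp\log n$, although its entries have only boundedly many $p$-adic digits. This leads to exponential sums of degree up to $J$. Weyl differencing reduces them in the classical way (see for example~\cite{birch}) to a question about multilinear forms. The main new ingredient is Lemma~\ref{nonvan}, which shows that these forms rarely degenerate. Its proof differentiates along rational functions with coprime denominators of equal degree and reads off the poles.

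\section{A metrical variant}

If we do not ask for the optimal constant, one small alphabet works for every $r$, and counterexamples become typical.

\begin{theorem}\label{T2}
Let $X,Y,Z$ be independent and uniformly distributed on $\{-1,0,1\}$. Let $r\ge 2$, and let the coefficients of $\xi_1,\ldots,\xi_r\in t^{-1}\mathbb{Q}[[t^{-1}]]$ be independent copies of $X+3Y+3Z$. Then $\cL(\xi)>0$ almost surely. In particular, for every $r$ there are counterexamples with integer coefficients in $[-7,7]$.
\end{theorem}

This is in contrast to the real case, where the exceptions to Littlewood's conjecture have Hausdorff dimension zero~\cite{ekl}.

\begin{remark}
The reductions modulo $3$ of the series in Theorem~\ref{T2} are uniformly distributed. Almost surely they have partial quotients of unbounded degree, and so they satisfy Littlewood's conjecture over $\mathbb{F}_3$. The counterexamples are also rare in the topological sense. Indeed, if the coefficients of $t^{-N-1},\ldots,t^{-3N}$ in $\xi_1$ vanish for infinitely many $N$, then $Q=t^N$ shows that $\cL(\xi)=0$. This condition defines a dense $G_\delta$ set.
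\end{remark}

\section{Proof of Theorem~\ref{T1}: The main lemma}\label{main}

Let $\cO$ be $\mathbb{Z}$ or a polynomial ring $\mathbb{F}_p[u]$. Let $\pi$ be a prime element of $\cO$, let $F=\cO/\pi\cO$, and let $q=|F|$. Fix a set $\cR\subseteq\cO$ of representatives of $F$ with $0\in\cR$. We equip
\[
\mathbb{I}=\bigl(t^{-1}F[[t^{-1}]]\bigr)^r
\]
with the uniform probability measure. For $\alpha\in\mathbb{I}$ we write $\tilde\alpha$ for its lift with coefficients in $\cR$.

Given $\alpha\in\mathbb{I}$ and $P\in F[t]$, define $\nu_i(P)\in\mathbb{Z}_{\ge0}\cup\{\infty\}$ by $\Vert P\alpha_i\Vert=2^{-\nu_i(P)-1}$. The \emph{excess} of $P\neq0$ is
\[
\ex(P)=\nu_1(P)+\cdots+\nu_r(P)-\deg P .
\]
We use two conditions on $\alpha$, the first of which depends on an integer $n$:
\begin{equation}\label{C1}\tag{C1}
\ex(P)\le n^{1/10}\quad\text{for all } 0\neq P\in F[t] \text{ with } \deg P\le 2n,
\end{equation}
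\begin{equation}\label{C2}\tag{C2}
H_{\bmm,0}(\alpha)\text{ is invertible whenever $\bmm$ has exactly one non-zero entry.}
\end{equation}

\begin{lemma}\label{mainlemma}
For $r\ge2$ and $e\ge0$ there is $n_0=n_0(r,e)$, independent of $\cO$ and $\pi$, with the following property. Let $n=|\bn|\ge n_0$. Let $\alpha\in\mathbb{I}$ satisfy \eqref{C1}, and also \eqref{C2} if $q$ is even. Let $\beta,\beta'\in\mathbb{I}$ be independent and uniformly distributed, and put
\[
\xi=\tilde\alpha+\pi\tilde\beta+\pi\tilde\beta' .
\]
Then the columns of $H_{\bn,e}(\xi)$ are linearly dependent over the fraction field of $\cO$ with probability at most
\[
4\,n^{-(e+1)(\log_2q)/20}.
\]
\end{lemma}

The coefficients of $\xi$ lie in the finite set $\cR+\pi\cR+\pi\cR$, while the bound decays like a power of $n$. The exponent can be made large by increasing either $q$ or $e$. We prove the lemma in \S\ref{prooflemma}. The first option then gives Theorem~\ref{T1} in \S\ref{deduce}, and the second gives Theorem~\ref{T2} in \S\ref{proofT2}.

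\section{Proof of Lemma~\ref{mainlemma}}\label{prooflemma}

We may assume that $n_1$ is the largest entry of $\bn$, so that $n_1\ge n/r$. Put
\[
L=\lfloor n^{1/10}\rfloor,\qquad \ell=rL,\qquad J=\lfloor\tfrac1{10}\log_2n\rfloor,\qquad D=\lfloor n^{1/2}\rfloor .
\]
Choose $n_0\ge2^{10}$ so that for all $n\ge n_0$ we have
\begin{equation}\label{eq:par}
r(3\ell+e+J^2D)\le\frac n{2r},\qquad 7nDJ\le2^{D/2},\qquad J(\ell+e)\le \frac D{2^{J+1}} .
\end{equation}

\subsection{Reduction to a small matrix}

We first record two consequences of \eqref{C1}.

\begin{proposition}\label{ranks}
\begin{itemize}
\item[(i)] If $L\le|\bmm|\le2n$, then the first $|\bmm|-L$ rows of $H_{\bmm,0}(\alpha)$ are linearly independent.
\item[(ii)] If $|\bmm|\le n$, then the columns of $H_{\bmm,\ell}(\alpha)$ are linearly independent.
\end{itemize}
\end{proposition}

\begin{proof}
A relation among the rows in (i) is a polynomial $P\ne0$ with $\deg P<|\bmm|-L$ and $\nu_i(P)\ge m_i$ for all $i$. Its excess is at least $L+1$, contrary to \eqref{C1}.

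For (ii), suppose that $v\ne0$ lies in the kernel. Put $\bmm'=\bmm+(L,\ldots,L)$, so that $|\bmm'|=|\bmm|+\ell\le 2n$. The $L+1$ independent vectors $v,tv,\ldots,t^Lv$ are annihilated by the first $|\bmm'|-L$ rows of $H_{\bmm',0}(\alpha)$. By (i), the common kernel of these rows has dimension $L$, a contradiction.
\end{proof}

Write $H=H_{\bn,e}$. By (i), the first $n-\ell$ rows of $H(\alpha)$ are independent. By (ii), the columns of $H(\alpha)$ other than the last $\ell$ columns of the first block are independent. Extend these two sets to a maximal independent set of rows and a maximal independent set of columns. We call these rows and columns \emph{basic}. Listing them first, we write
\[
H=\begin{pmatrix}H_{11}&H_{12}\\ H_{21}&H_{22}\end{pmatrix},\qquad S=H_{22}-H_{21}H_{11}^{-1}H_{12}.
\]
A row basis and a column basis always meet in an invertible submatrix, so $H_{11}(\alpha)$ is invertible. Moreover $S(\alpha)=0$. The matrix $S$ has $\kappa$ columns and $\kappa+e$ rows for some $\kappa\le\ell$. If $\kappa=0$, the columns of $H(\xi)$ are independent already modulo $\pi$. So assume $\kappa\ge1$.

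Let $\cO_\pi$ be the localization of $\cO$ at the prime ideal $\pi\cO$. Since $\xi$ reduces to $\alpha$, the matrix $\pi^{-1}S(\xi)$ has entries in $\cO_\pi$. The columns of $H(\xi)$ are dependent if and only if those of $S(\xi)$ are.

Call a vector over $\cO_\pi$ \emph{primitive} if it is non-zero modulo $\pi$. Fix primitive vectors $x\in\cO^{\kappa+e}$ and $y\in\cO^\kappa$, and put
\[
s=x^TSy,\qquad w^T=\bigl(-x^TH_{21}H_{11}^{-1},\;x^T\bigr),\qquad v=\begin{pmatrix}-H_{11}^{-1}H_{12}\,y\\ y\end{pmatrix}.
\]
These are rational functions of finitely many coefficients of the series, with denominator $\det H_{11}$. By construction,
\begin{equation}\label{eq:orth}
Hv \text{ vanishes in the basic rows, and } w^TH \text{ vanishes in the basic columns.}
\end{equation}
Differentiating the formula for $S$ and using \eqref{eq:form}, we find that the derivative of $s$ in a direction $\delta=(\delta_1,\ldots,\delta_r)$ is
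\begin{equation}\label{eq:grad}
w^TH(\delta)\,v=\res\Bigl(\sum_{k=1}^r wv_k\delta_k\Bigr).
\end{equation}

\subsection{Non-vanishing of higher derivatives}

In this subsection we work over $F$, with $x$ and $y$ reduced modulo $\pi$. For $1\le h<J$ choose a monic irreducible polynomial $g_h\in F[t]$ of degree $D$, and polynomials $\rho_{h,1},\ldots,\rho_{h,r}$ of degree less than $D$. All choices are uniform and independent. Put
\begin{equation}\label{eq:delta}
G_h=g_h(t^J),\qquad \delta^{(h)}=\Bigl(\frac{t^h\rho_{h,i}(t^J)}{G_h}\Bigr)_{1\le i\le r}\in\mathbb{I}.
\end{equation}
Only exponents congruent to $h$ modulo $J$ occur in the expansion of $\delta^{(h)}$.

Let $0\le m<J$. Over the ring $F[\varepsilon_1,\ldots,\varepsilon_m]/(\varepsilon_1^2,\ldots,\varepsilon_m^2)$ we evaluate $w$ and $v$ at
\[
\alpha+\eta,\qquad \eta=\varepsilon_1\delta^{(1)}+\cdots+\varepsilon_m\delta^{(m)}.
\]
Write $[\,\cdot\,]$ for the coefficient of $\varepsilon_1\cdots\varepsilon_m$, and define
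\[
W^{(m)}_k=[wv_k]\in F[t],\qquad 1\le k\le r .
\]

\begin{lemma}\label{nonvan}
For $0\le m<J$, the probability that $W^{(m)}_1=\cdots=W^{(m)}_r=0$ is at most $q^{-D/2}$.
\end{lemma}

\begin{proof}
Let $\bar w$ and $\bar v$ be the values of $w$ and $v$ at $\alpha$. They are non-zero because $x$ and $y$ are primitive, and $W^{(0)}_k=\bar w\bar v_k$. Call an index $i$ \emph{large} if $n_i\ge n/(2r)$. The index $1$ is large. We define a set $I$ of indices as follows.

\smallskip
Case 1: $q$ is odd, or there are at least two large indices. Put $I=\{1,\ldots,r\}$.

Case 2: $q$ is even and $1$ is the only large index. We have $H(\alpha)\bar v=0$, so by \eqref{C2} there is $k\ne1$ with $\bar v_k\ne0$. Put $I=\{k\}$.
\smallskip

In both cases $(W^{(0)}_k)_{k\in I}\ne0$. Now let $m\ge1$. Fix all choices with $h<m$, and suppose that $(W^{(m-1)}_k)_{k\in I}\ne0$. We claim that $(W^{(m)}_k)_{k\in I}$ then vanishes with probability at most $7nDq^{-D}$. Summing over the steps and using \eqref{eq:par} gives the lemma.

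Abbreviate $W_k=W^{(m-1)}_k$. Call $g_m$ \emph{exceptional} if it equals some $g_h$ with $h<m$, or if $G_m$ divides $W_k$ for all $k\in I$. Distinct irreducible polynomials $g$ give coprime polynomials $g(t^J)$, and $\deg W_k\le2n+e$. Hence at most $J+2n+e\le3n$ choices are exceptional. There are at least $q^D/(2D)$ monic irreducible polynomials of degree $D$, so $g_m$ is exceptional with probability at most $6nDq^{-D}$.

Fix a non-exceptional $g_m$ and an index $k_0\in I$ with $G_m\nmid W_{k_0}$. The ring $F[t]/(G_m)$ is a vector space over the field $F[t^J]/(G_m)$ with $q^D$ elements. The residues $\rho_i$ of $\rho_{m,i}(t^J)$ are independent and uniformly distributed in this field. It thus suffices to show that the assumption
\begin{equation}\label{eq:van}
[wv_k]=0\qquad\text{for all }k\in I
\end{equation}
forces a fixed non-trivial linear equation on $\rho_1,\ldots,\rho_r$.

Consider the fractional parts
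\[
\omega_i=\{w(\alpha_i+\eta_i)\},\qquad \lambda=\Bigl\{\sum_kv_k(\alpha_k+\eta_k)\Bigr\}.
\]
By \eqref{eq:orth} and the choice of the basic rows and columns,
\begin{equation}\label{eq:small}
\deg\omega_i<\ell-n_i,\qquad \deg\lambda<\ell-n .
\end{equation}
Write
\[
\omega_i=w\alpha_i+A_i,\qquad \lambda=\sum_kv_k\alpha_k+B .
\]
Then $A_i-w\eta_i$ and $B-\sum_kv_k\eta_k$ are polynomials in $t$. Put
\[
X_{ik}=[A_iv_k],\qquad Y=[wB],\qquad G=G_1\cdots G_m,
\]
so that $\deg G\le J^2D$. The products $GX_{ik}$ and $GY$ lie in $F[t]$. So does $G[A_iB]$, because $\varepsilon_h^2=0$ for each $h$.

The polynomial $G_m$ is coprime to $t$ and to $G_1\cdots G_{m-1}$. The only terms of $X_{ik}$ and $Y$ with $G_m$ in the denominator come from $\varepsilon_m\delta^{(m)}$. Further, the coefficient of $\varepsilon_1\cdots\varepsilon_{m-1}$ in $wv_k$ is $W_k$. Therefore
\begin{equation}\label{eq:poles}
G_mX_{ik}\equiv t^mW_k\rho_i,\qquad G_mY\equiv t^m\sum_kW_k\rho_k\pmod{G_m}.
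\end{equation}
Also, for $k\in I$, \eqref{eq:van} gives $X_{ik}=[\omega_iv_k]$, so by \eqref{eq:small}
\begin{equation}\label{eq:degX}
\deg X_{ik}<n_k-n_i+\ell .
\end{equation}

Suppose first that we are in Case 2. Then $n_1-n_{k_0}>n/(2r)$. By \eqref{eq:degX} and \eqref{eq:par}, the polynomial $GX_{1k_0}$ has negative degree, so it is zero. Now \eqref{eq:poles} gives the non-trivial equation $W_{k_0}\rho_1\equiv0$.

Suppose now that we are in Case 1. Here \eqref{eq:van} holds for all $k$. Hence $Y=[w\lambda]$ and $\deg Y<e+\ell$. Let $i$ be a large index. In the expansion of $[\omega_i\lambda]$, the terms $\alpha_i\alpha_k[wv_k]$ vanish, and we are left with
\[
[\omega_i\lambda]=\sum_kX_{ik}\alpha_k+Y\alpha_i+[A_iB].
\]
Define polynomials $Z_k=GX_{ik}$ for $k\ne i$, and $Z_i=G(X_{ii}+Y)$. Then $\sum_kZ_k\alpha_k$ differs from $G[\omega_i\lambda]$ by a polynomial. By \eqref{eq:small} and \eqref{eq:par},
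\[
\deg\Bigl\{\sum_kZ_k\alpha_k\Bigr\}<\deg G+2\ell-n_i-n\le-n-\ell .
\]
On the other hand, $\deg Z_k<n'_k:=\max\{n_k-n_i,0\}+\ell+e+\deg G$, and
\[
|\bn'|\le n-n_i+r(\ell+e+\deg G)\le n .
\]
So $(Z_1,\ldots,Z_r)$ lies in the kernel of $H_{\bn',\ell}(\alpha)$, and it vanishes by Proposition~\ref{ranks}(ii). Together with \eqref{eq:poles} this gives, modulo $G_m$,
\[
W_k\rho_i\equiv0\quad(k\ne i),\qquad\quad 2W_i\rho_i+\sum_{k\ne i}W_k\rho_k\equiv0 .
\]
If there is a large index $i\ne k_0$, then the first equation with $k=k_0$ is non-trivial. Otherwise $k_0$ is the only large index, so $q$ is odd, and the second equation with $i=k_0$ is non-trivial. This proves the claim.
\end{proof}

\subsection{The exponential sums}

\begin{lemma}\label{expsum}
Let $1\le j\le J$. Let $\chi$ be an additive character of $\cO_\pi$ that is trivial on $\pi^j\cO_\pi$ but not on $\pi^{j-1}\cO_\pi$. Then for all primitive $x$ and $y$,
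\[
\bigl|\mathbb{E}\,\chi\bigl(\pi^{-1}x^TS(\xi)y\bigr)\bigr|\le q^{-D/2^{J+1}}.
\]
\end{lemma}

\begin{proof}
Put $m=j-1$. By Lemma~\ref{nonvan} and averaging, we can fix $g_1,\ldots,g_m$ so that the bound of that lemma holds when only the $\rho_{h,i}$ are random. Then $\delta^{(h)}$ in \eqref{eq:delta} is uniformly distributed on a finite $F$-subspace $U_h\subseteq\mathbb{I}$.

Since $\det H_{11}(\tilde\alpha)$ is a unit of $\cO_\pi$, the Taylor expansion of $s$ at $\tilde\alpha$ has coefficients in $\cO_\pi$. Let $s_h$ be its homogeneous part of degree $h$. For $z$ with coefficients in $\cO$ we have
\begin{equation}\label{eq:taylor}
f(z):=\pi^{-1}s(\tilde\alpha+\pi z)\equiv\pi^{-1}s(\tilde\alpha)+\sum_{h=1}^j\pi^{h-1}s_h(z)\pmod{\pi^j}.
\end{equation}
We have to bound $\mathbb{E}\,\chi(f(\tilde\beta+\tilde\beta'))$.

Write $\beta=\beta^{(1)}+\cdots+\beta^{(J)}$, where $\beta^{(h)}$ collects the terms with exponent congruent to $h$ modulo $J$. For $h\le m$, replace $\beta^{(h)}$ by $\beta^{(h)}+\sigma^{(h)}$, with independent uniform $\sigma^{(h)}\in U_h$. This does not change the distribution. Now condition on the original $\beta$. Lifting is additive on series with disjoint supports, so the argument of $f$ becomes
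\[
z_0+z_1+\cdots+z_j .
\]
Here $z_0$ is constant, $z_h$ is the lift of $\beta^{(h)}+\sigma^{(h)}$ for $1\le h\le m$, and $z_j=\tilde\beta'$. The summands $z_1,\ldots,z_j$ are independent. Let $z_h^0,z_h^1$ be independent copies of $z_h$. Applying the Cauchy--Schwarz inequality once in each of these $j$ variables gives
\[
\bigl|\mathbb{E}\,\chi(f(z_0+\cdots+z_j))\bigr|^{2^j}\le\mathbb{E}\,\chi\Bigl(\sum_{a\in\{0,1\}^j}(-1)^{a_1+\cdots+a_j}f(z_0+z_1^{a_1}+\cdots+z_j^{a_j})\Bigr).
\]
The alternating sum annihilates all terms of degree less than $j$ in \eqref{eq:taylor}. Modulo $\pi^j$ it equals $\pi^{j-1}T$, where $T$ is the coefficient of $\varepsilon_1\cdots\varepsilon_j$ in $s_j\bigl(\sum_h\varepsilon_h(z_h^0-z_h^1)\bigr)$. Thus only the residue of $T$ modulo $\pi$ matters.

Modulo $\pi$, the differences $z_h^0-z_h^1$ with $h\le m$ are distributed like $\delta^{(h)}$. The last difference is an independent uniform element $\delta\in\mathbb{I}$. The residue of $T$ is the coefficient of $\varepsilon_1\cdots\varepsilon_j$ in $s(\alpha+\eta+\varepsilon_j\delta)$, and by \eqref{eq:grad} this coefficient is
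\[
\res\Bigl(\sum_kW^{(m)}_k\delta_k\Bigr).
\]
This is an $F$-linear form in $\delta$, and $T\mapsto\chi(\pi^{j-1}T)$ is a non-trivial character of $F$. So the average over $\delta$ equals $1$ if all $W_k^{(m)}$ vanish, and $0$ otherwise. The right-hand side of the Cauchy--Schwarz bound is therefore at most $q^{-D/2}$. This holds for every $\beta$, and the lemma follows since $j\le J$.
\end{proof}

\subsection{Completion of the proof}

Fix a character $\chi_0$ of $\cO/\pi^J\cO$ that is non-trivial on the multiples of $\pi^{J-1}$. Its kernel contains no non-zero ideal. Hence every non-trivial character of $(\cO/\pi^J\cO)^{\kappa+e}$ has the form $z\mapsto\chi_0(\pi^{J-j}x^Tz)$ with $x$ primitive and $1\le j\le J$. For fixed primitive $y$, Fourier inversion, Lemma~\ref{expsum} and \eqref{eq:par} give
\[
\mathbb{P}\bigl(\pi^{-1}S(\xi)y\equiv0\bmod\pi^J\bigr)\le q^{-J(\kappa+e)}+q^{-D/2^{J+1}}\le2q^{-J(\kappa+e)}.
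\]
If the columns of $S(\xi)$ are dependent, then its kernel contains a primitive vector whose first unit coordinate equals $1$. Modulo $\pi^J$, the number of such vectors is
\[
\sum_{i=0}^{\kappa-1}q^{(J-1)i}q^{J(\kappa-1-i)}\le2q^{J(\kappa-1)}.
\]
So the columns are dependent with probability at most $4q^{-J(e+1)}$. Since $J\ge\frac1{20}\log_2n$, Lemma~\ref{mainlemma} follows. \qed

\section{Deduction of Theorem~\ref{T1} from Lemma~\ref{mainlemma}}\label{deduce}

We need a suitable tuple $\alpha$ over the residue field.

\begin{proposition}\label{base}
Let $N$ be sufficiently large in terms of $r$, and let $q$ be sufficiently large in terms of $r$ and $N$. Then there is $\alpha\in\mathbb{I}$ that satisfies \eqref{C2}, satisfies \eqref{C1} for every $n\ge N$, and has $\det H_{\bn,0}(\alpha)\ne0$ whenever $|\bn|<N$.
\end{proposition}

\begin{proof}
For a series $\sum_{k\ge1}c(k)t^{-k}$ let $\Delta_m=\det(c(l+j+1))_{0\le l,j<m}$, with $\Delta_0=1$. Then $\Delta_m-\Delta_{m-1}c(2m-1)$ depends only on $c(1),\ldots,c(2m-2)$. Choose the coefficients successively. Take $c(2m-1)$ uniformly among the $q-1$ values with $\Delta_m\ne0$, and take $c(2m)$ uniformly in $F$. Let $\alpha_1,\ldots,\alpha_r$ be independent series of this kind. Then \eqref{C2} holds. In particular the $\alpha_i$ are irrational, so all excesses are finite. Given its predecessors and the other series, a coefficient takes any prescribed value with probability at most $1/(q-1)$.

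Suppose that \eqref{C1} fails for some $n\ge N$. Among the non-zero polynomials of degree at most $2n$, let $P$ have the largest excess $E$, so that $E>n^{1/10}$. Put $d=\deg P$ and $\nu=(\nu_1(P),\ldots,\nu_r(P))$. Let $\nu_i$ be the first largest entry of $\nu$, and put $b=\lfloor E/r\rfloor\le\nu_i$. Let $\mu$ be obtained from $\nu$ by replacing $\nu_i$ with $\nu_i-b$. For $j\ge0$ define
\[
V_j=\{R\in F[t]:\ \deg R\le d-j,\ \ \nu_k(R)\ge\mu_k+j\text{ for all }k\}.
\]

The subspace $V_{j+1}$ is the kernel of the map $V_j\to F^{r+1}$ that records the coefficient of $t^{d-j}$ in $R$ and the coefficients of $t^{-\mu_k-j-1}$ in $R\alpha_k$. This map is not surjective. Otherwise choose $R_0,\ldots,R_r$ mapping to the standard basis. The determinant with rows $(R_a,\{R_a\alpha_1\},\ldots,\{R_a\alpha_r\})$ would then be non-zero, of degree at most $d-|\mu|-r=b-E-r<0$. But column operations show that it is a polynomial. Hence $\dim V_j\le\dim V_{j+1}+r$.

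A non-zero element of $V_j$ has excess at least $E-b+(r+1)j$. By the maximality of $E$, we get $V_j=0$ for $j>b/(r+1)$. Therefore
\begin{equation}\label{eq:dim}
\dim V_0\le\frac{rb}{r+1}+r .
\end{equation}

Now fix $d$ and $\nu$, which determine $E$, $i$, $b$ and $\mu$. The space $V_0$ depends only on the series $\alpha_k$ with $k\ne i$ and on the first $d+\mu_i$ coefficients of $\alpha_i$. For $R\in V_0$ of degree exactly $d$, the condition $\nu_i(R)\ge\mu_i+b$ prescribes the next $b$ coefficients of $\alpha_i$. So the probability that \eqref{eq:dim} holds and such an $R$ exists is at most
\[
q^{\frac{rb}{r+1}+r}(q-1)^{-b}\le2^bq^{\,r-\frac b{r+1}}\le2^{-b},
\]
provided that $b\ge2r(r+1)$ and $q\ge16^{r+1}$. The first proviso holds when $N$ is large. Thus \eqref{C1} fails for some $n\ge N$ with probability at most
\[
\sum_{n\ge N}\ \sum_{d\le2n}\ \sum_{E>n^{1/10}}(d+E+1)^r\,2^{1-E/r}.
\]
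This does not depend on $q$ and is less than $1/2$ for large $N$.

Finally, $\det H_{\bn,0}$ is a non-zero polynomial over $F$ of degree $|\bn|$ in a fixed number $M$ of coefficients. Indeed, the series $t^{-(n_1+\cdots+n_i)}$, taken for the indices with $n_i>0$, give a permutation matrix. This polynomial has at most $|\bn|q^{M-1}$ zeros, so it vanishes at $\alpha$ with probability at most $|\bn|q^{M-1}(q-1)^{-M}$. The sum of these bounds over $|\bn|<N$ is less than $1/2$ for large $q$.
\end{proof}

We can now prove Theorem~\ref{T1}. By assumption, $K$ contains a subring $\cO$ isomorphic to $\mathbb{Z}$ or to $\mathbb{F}_p[u]$. Choose $N\ge n_0(r,0)$ large enough for Proposition~\ref{base} and such that
\begin{equation}\label{eq:tail}
\sum_{n\ge N}4(n+1)^{r-1}n^{-r-1}<1 .
\end{equation}
The ring $\cO$ has primes with arbitrarily large residue fields. Choose $\pi$ so that $q\ge2^{20(r+1)}$ and Proposition~\ref{base} applies. Take $\alpha$ from that proposition and let $\xi=\tilde\alpha+\pi\tilde\beta+\pi\tilde\beta'$ be as in Lemma~\ref{mainlemma}.

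If $|\bn|<N$, then $\det H_{\bn,0}(\xi)$ is non-zero modulo $\pi$. For each $n\ge N$ there are at most $(n+1)^{r-1}$ indices $\bn$ with $|\bn|=n$. By Lemma~\ref{mainlemma}, each of their determinants vanishes with probability at most $4n^{-r-1}$. By \eqref{eq:tail}, with positive probability all the matrices $H_{\bn,0}(\xi)$ are invertible over $K$. Proposition~\ref{crit} with $e=0$ then gives $\cL(\xi)\ge2^{-r}$. The coefficients lie in the finite set $\mathcal{A}=\cR+\pi\cR+\pi\cR\subseteq\cO$. \qed

\section{Proof of Theorem~\ref{T2}}\label{proofT2}

Take $\cO=\mathbb{Z}$, $\pi=3$ and $\cR=\{-1,0,1\}$. The random tuple of the theorem is then distributed like $\xi=\tilde\alpha+3\tilde\beta+3\tilde\beta'$, where $\alpha,\beta,\beta'\in\mathbb{I}$ are independent and uniform.

For fixed $P\ne0$, the coefficients of $\{P\alpha_1\},\ldots,\{P\alpha_r\}$ are independent and uniform. Put $L=\lfloor n^{1/10}\rfloor$. If \eqref{C1} fails, then there are a polynomial $P$ of degree $d\le2n$ and an index $\bmm$ with $|\bmm|=d+L+1$ such that $\nu_i(P)\ge m_i$ for all $i$. This has probability at most
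\[
\sum_{d\le2n}3^{d+1}(d+L+2)^r\,3^{-d-L-1}\le(2n+L+2)^{r+1}3^{-L},
\]
which is summable in $n$. So almost every $\alpha$ satisfies \eqref{C1} for all large $n$.

Fix such an $\alpha$ and let $e=20(r+1)$. Since $q=3$ is odd, Lemma~\ref{mainlemma} applies for all large $n$, and its bound is at most $4n^{-r-1}$. By the Borel--Cantelli lemma, almost surely there is $N$ such that $H_{\bn,e}(\xi)$ has independent columns whenever $|\bn|\ge N$.

For such $\xi$, the matrix $H_{\bn,e+N}(\xi)$ has independent columns for every $\bn$. This is clear if $|\bn|\ge N$. If $|\bn|<N$, choose $\bn'\ge\bn$ componentwise with $|\bn'|=N$. The first $N+e$ rows of $H_{\bn,e+N}(\xi)$ then form a matrix whose columns are among those of $H_{\bn',e}(\xi)$. Proposition~\ref{crit} gives $\cL(\xi)>0$, and Fubini's theorem completes the proof. \qed

\section{Open problems}

Our argument needs distinct letters that are congruent modulo $\pi$, as well as letters that are not. It therefore says nothing about alphabets with two elements.

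\begin{problem}
Is there a pair with coefficients in $\{0,1\}$ and $\cL(\xi_1,\xi_2)>0$ over $\mathbb{Q}$? Does almost every such pair have this property?
\end{problem}

The $t$-adic counterexample of~\cite{anl} is an automatic sequence, whereas ours are random.

\begin{problem}
Can the coefficient sequences in Theorem~\ref{T1} be chosen automatic, possibly at the cost of a smaller constant?
\end{problem}

The main open question remains the conjecture over finite fields. Theorem~\ref{T1} for $K=\mathbb{F}_p(u)$ gives a family of pairs, polynomial of bounded degree in $u$, whose generic member is a counterexample. Our proof gives no information on whether some specialization of $u$ in $\overline{\mathbb{F}}_p$ is one as well.

\end{document}
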